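# Wild automorphisms of ℂ and Hamel bases are independent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over ZF + DC, a Hamel basis for $\mathbb R$ does not imply a discontinuous automorphism of $\mathbb C$. This answers a question of Larson and Zapletal. Conversely, $\mathbb C$ can have discontinuous automorphisms, and be isomorphic to every $\overline{\mathbb Q}_p$ and $\mathbb C_p$, while having neither a Hamel basis nor a transcendence basis. The proofs extend Larson and Shelah's amalgamation of three Cohen extensions from linear to algebraic relations. No large cardinals are used.

## 1. Introduction

Throughout, $\mathbb F$ is one of the fields $\mathbb C$, $\overline{\mathbb Q}_p$, $\mathbb C_p$. Consider five consequences of the axiom of choice.

- **DH:** there is a discontinuous additive map $\mathbb R\to\mathbb R$.
- **HB:** $\mathbb R$ has a Hamel basis over $\mathbb Q$.
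- **TB:** $\mathbb R$ has a transcendence basis over $\mathbb Q$.
- **WA:** the field $\mathbb C$ has a discontinuous ("wild") automorphism.
- **ISO:** for every $\mathbb F$, each embedding of a countable subfield of $\mathbb C$ into $\mathbb F$ extends to an isomorphism $\mathbb C\to\mathbb F$.

ZF proves
$$\mathrm{ISO}\Rightarrow\mathrm{WA}\Rightarrow\mathrm{DH},\qquad \mathrm{HB}\Rightarrow\mathrm{DH},\qquad \mathrm{TB}\Rightarrow\mathrm{HB}\wedge\mathrm{WA}.\tag{1}$$
Only the last implication needs an argument, which is given in §6.

**Previous results.** Larson and Zapletal [LZ1] proved that DH yields a Vitali set. They asked whether DH implies HB (their Question 1) and whether DH implies WA (their Question 2). Larson and Shelah [LS] recently answered Question 1 negatively. They do not consider field automorphisms.

Over ZF + DC, neither HB [BCSWY] nor TB [HS] yields a well-ordering of $\mathbb R$. Relative to an inaccessible cardinal, TB does not yield a nonprincipal ultrafilter on $\omega$ [Z1], and a Vitali set does not yield DH [LZ2]. The Boolean prime ideal theorem does not yield a Vitali set [Z2], so it implies none of the five statements.

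The models of ¬WA supplied by these results, and by the automatic continuity theorem [IR, Corollary 8.6], all fail DH. To my knowledge Question 2 has remained open, and no model of WA + ¬HB or of WA + ¬TB was known.

**Main Theorem.** *If ZF is consistent, then so is ZF + DC + "there is no nonprincipal ultrafilter on $\omega$" together with any one of the following.*

**(A)** *HB holds, and every homomorphism from $\mathrm{SU}(2)$ to a Polish group is continuous. In particular, the identity and conjugation are the only field endomorphisms of $\mathbb C$.*

**(B)** *ISO holds, and none of $\mathbb R,\mathbb C,\mathbb Q_p$ has a Hamel basis or a transcendence basis over $\mathbb Q$.*

**(C)** *ISO and HB hold, and neither $\mathbb R$ nor $\mathbb C$ has a transcendence basis over $\mathbb Q$.*

**(D)** *TB holds, and every additive map $\mathbb Q_p\to\mathbb C$ is zero, for every $p$.*

Part (A) answers Question 2, even with HB in place of DH. Part (B) strengthens the Larson–Shelah theorem from DH to ISO. The four parts together show that every implication over ZF + DC between nonempty conjunctions of the five statements follows from (1). I claim no novelty for (1), or for the weaker fact that HB alone does not imply TB.

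**Method.** Larson and Shelah use three pairwise generic Cohen reals with $x+y=z$. A translation argument classifies the additive relations among the three extensions. Additive maps can be chosen to respect these relations, but Hamel bases cannot.

We take $xy=z$ in other Polish groups and classify all *algebraic* relations (Theorem 3.3). They come from homomorphisms into algebraic groups. These homomorphisms are described by Lie algebra data, which even a discontinuous field isomorphism $\sigma$ can transport. For example, we extend $\sigma$ by $e^{\lambda x}\mapsto e^{\sigma(\lambda)x}$.

The forcing framework follows [BCSWY] and the balanced forcing of [LZ2].

## 2. Cohen extensions

We work in the extension $N$ of $L$ by $\omega_1$ Cohen reals. A *small model* is a model $L[r]$ with $r$ a real. As a parameter, a small model is identified with its set of reals.

**(C1)** $N$ is an extension of each small model by $\omega_1$ Cohen reals. By homogeneity, for each formula $\varphi$ there is therefore a formula $\varphi^*$ such that $N\models\varphi(a)$ iff $M\models\varphi^*(a)$, for all small $M$ and all $a\in M$.

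**(C2)** Every countable sequence of elements of small models belongs to a small model.

Both facts are standard. By the countable chain condition, each real and each countable sequence of ordinals is added by countably many coordinates, which gives (C2). For (C1), the quotient of those coordinates over $L[r]$ is a countable forcing and is absorbed by the remaining ones.

A point of a perfect Polish space is *generic* over $M$ if it avoids every meager Borel set coded in $M$. Such points exist in every nonempty open set, and homeomorphisms coded in $M$ preserve them. A pair $(x,y)$ is generic over $M$ iff $x$ is generic over $M$ and $y$ is generic over $M[x]$.

If $x$ is generic, every real of $M[x]$ is $f(x)$ for a Borel function $f$ coded in $M$. Such a function is continuous on a dense $G_\delta$ set coded in $M$. We use the forcing theorem in the following form.

**Persistence.** If $x$ is generic over $M$, $a\in M$, and $M[x]\models\varphi(x,a)$, then $M[x']\models\varphi(x',a)$ for all generic $x'$ near $x$.

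"Near" means "in some neighborhood of", and "almost all" means "comeager many". Borel objects are reinterpreted in larger models without comment.

We realize $\mathbb C_p$ as the completion of $\overline{\mathbb Q}$ at a place fixed in $L$, and $\overline{\mathbb Q}_p$ as the union of the closures of the number fields in it. Thus $\mathbb F$ is a Borel subfield of a Polish field, and $\mathbb F^M$ is an algebraically closed subfield of $\mathbb F$.

**Lemma 2.1.** *Let $M$ be small and $(x,y)$ generic over $M$.*

(a) *$\mathbb F^{M[x]}$ and $\mathbb F^{M[y]}$ are linearly disjoint over $\mathbb F^M$.*

(b) *In $M[x]$, the field $\mathbb F^{M[x]}$ has transcendence degree $2^{\aleph_0}$ over $\mathbb F^M$.*

*Proof.* (a) (Compare [HS, Claim 6].) Suppose $\sum a_if_i(y)=0$, where $a_i\in\mathbb F^{M[x]}$, the $f_i$ are Borel and coded in $M$, and $f_1(y)\ne0$. Let $D$ be a dense $G_\delta$ set coded in $M$ on which the $f_i$ are continuous. By persistence over $M[x]$ and continuity, the equation and the inequality hold at all points of $D$ near $y$. Evaluating at such a point of $M$ shows that the $a_i$ are dependent over $\mathbb F^M$.

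(b) A Cohen real adds a perfect subset of $\mathbb R$, or of $\mathbb Z_p$, all of whose finite tuples of distinct points are generic. (Force with finite approximations to the tree.) This set is algebraically independent over $\mathbb F^M$. ∎

We use three facts from field theory. In the first two, $K_1$ and $K_2$ are linearly disjoint over $E$.

- **(F1)** If $E\subseteq F\subseteq K_1$, then $K_1\cap FK_2=F$.
- **(F2)** Suppose $K_1',K_2'$ are linearly disjoint over $E'$. Isomorphisms $K_i\to K_i'$ that restrict to the same isomorphism $E\to E'$ extend jointly to $K_1K_2\to K_1'K_2'$.
- **(F3)** A subextension of a finitely generated field extension is finitely generated.

## 3. Relations around a triangle

Fix a small model $M$ and a perfect Polish group $\Gamma$ coded in $M$. "Generic" means generic over $M$ unless stated otherwise. Let $(x,y)\in\Gamma^2$ be generic and put $z=xy$. Any two of $x,y,z$ form a generic pair.

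A *local homomorphism* is a continuous map $\lambda$ from a neighborhood of $1\in\Gamma$ to a topological group, with $\lambda(st)=\lambda(s)\lambda(t)$ for $s,t$ near $1$. The next lemma is a theorem of ZFC and will be applied inside $M$.

**Lemma 3.1.** *Let $w$ be a Borel map from $\Gamma$ to a separable metrizable group, and let $O\subseteq\Gamma$ be nonempty and open. Suppose that for each $a$ near $1$, the expression $w(at)w(t)^{-1}$ has a constant value $\lambda(a)$ for almost all $t\in O$. Then $\lambda$ is a local homomorphism.*

*Proof.* For $a,b$ near $1$, the set $O\cap b^{-1}O$ is nonempty. For almost all $t$ in it,
$$\lambda(ab)=w(abt)w(bt)^{-1}\,w(bt)w(t)^{-1}=\lambda(a)\lambda(b).$$
Let $w$ be continuous on the comeager set $D$, and let $a_n\to a$. Choose $t$ such that $at$ and all $a_nt$ lie in $D$, and such that the defining equations for $\lambda(a)$ and all $\lambda(a_n)$ hold at $t$. Then $\lambda(a_n)\to\lambda(a)$. ∎

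The following is the translation argument of [LS], for a general group.

**Lemma 3.2.** *Suppose that, in $M$, every local homomorphism from $\Gamma$ to $\mathbb R$ vanishes near $1$. Then*
$$(\mathbb R^{M[x]}+\mathbb R^{M[y]})\cap\mathbb R^{M[z]}=\mathbb R^M.$$

*Proof.* Let $h(z)=f(x)+g(y)$, with $f,g,h$ Borel and coded in $M$. By persistence, $h(t)=f(s)+g(s^{-1}t)$ for almost all $(s,t)$ in a neighborhood of $(x,z)$. Take a sufficiently small basic open box $A\times O$ around $(x,z)$, and argue in $M$.

For each $a$ near $1$, substituting $(as,at)$ and subtracting gives
$$h(at)-h(t)=f(as)-f(s)\quad\text{for almost all }(s,t)\in A\times O.$$
By the Kuratowski–Ulam theorem, the left side is constant for almost all $t\in O$. By Lemma 3.1 and the hypothesis, this constant is $0$ for all $a$ near $1$.

By Kuratowski–Ulam again, $h(t')=h(t)$ for almost all $(t,t')$ near $(z,z)$. So $h$ is almost everywhere constant near $z$, and $h(z)\in M$. ∎

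Now fix $\mathbb F$, and write $k=\mathbb F^M$ and $K_t=\mathbb F^{M[t]}$. The group of $\mathbb F$-points of an algebraic group carries the topology induced by the absolute value.

In $M$, let $\mathcal R$ be a set of continuous homomorphisms from $\Gamma$ to connected algebraic groups over $k$. Call $\mathcal R$ *exhaustive* if, in $M$, every local homomorphism from $\Gamma$ to such a group agrees near $1$ with $\phi\circ\rho$, for some $\rho\in\mathcal R$ and some morphism $\phi$ of algebraic groups. Put
$$E_t=k(\rho(t):\rho\in\mathcal R)\subseteq K_t.$$
Since $\rho(z)=\rho(x)\rho(y)$, we have $E_z\subseteq E_xE_y$.

**Theorem 3.3.** *If $\mathcal R$ is exhaustive, then $K_z$ and $K_xK_y$ are linearly disjoint over $E_z$.*

The proof builds a group from birational maps, as in Hrushovski's group configuration theorem. For points of algebraic varieties, "generic" has its algebraic meaning. We use the following result.

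**Weil's theorem [W].** *Let $Y$ be an irreducible variety over an algebraically closed field $k$, and let $\ast:Y\times Y\dashrightarrow Y$ be a rational map. Suppose that, for independent generic points $\eta,\eta',\eta''$,*
$$k(\eta,\eta')=k(\eta,\eta\ast\eta')=k(\eta',\eta\ast\eta'),\qquad(\eta\ast\eta')\ast\eta''=\eta\ast(\eta'\ast\eta'').$$
*Then $(Y,\ast)$ is birationally isomorphic over $k$ to a connected algebraic group.*

*Proof of Theorem 3.3.* Take a minimal subset of $K_xK_y$ that is linearly dependent over $K_z$. After clearing denominators, its dependence has the form
$$C_0(f(x),g(y))=\sum_{i=1}^n h_i(z)\,C_i(f(x),g(y)).\tag{2}$$
Here the $C_i$ are polynomials over $k$, and $f,g,h$ are tuples of Borel functions coded in $M$. The values of $C_1,\dots,C_n$ are linearly independent over $K_z$. It suffices to show that the tuple $h(z)$ lies in $E_z$.

**Step 1: small translates of $h$ generate a finitely generated field.**

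Choose $\bar x=(x_1,\dots,x_n)$ generic over $M[z]$, with each $x_j$ near $x$, and put $y_j=x_j^{-1}z$. By persistence over $M[z]$, both (2) and the linear independence hold for each $(x_j,y_j)$.

The matrix with rows $\big(C_i(f(x_j),g(y_j))\big)_{1\le i\le n}$ is invertible. Indeed, the first $j-1$ rows are annihilated by a nonzero vector over $K_{z,x_1,\dots,x_{j-1}}$. By Lemma 2.1(a) over $M[z]$, the entries of row $j$ are independent over that field. So that vector does not annihilate row $j$, and row $j$ is outside the span of the earlier rows. Thus $h(z)$ is the unique solution of these $n$ instances of (2).

Apply persistence to $(z,\bar x)$. For $a\in\Gamma^M$, the tuple $(az,ax_1,\dots,ax_n)$ is generic and gives the same $y_j$. Hence there is an open $U_0\ni1$ such that
$$F:=k(h(az):a\in U_0\cap M)\subseteq K_{\bar x}(g(y_1),\dots,g(y_n)).$$
By (F3), $FK_{\bar x}=F'K_{\bar x}$ for some $F'\subseteq F$ finitely generated over $k$. Since $F\subseteq K_z$, Lemma 2.1(a) and (F1) give $F=F'$.

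**Step 2: small translations act birationally.**

Write $F=k(u(z))$, where $u(t)=(h(a_1t),\dots,h(a_mt))$ with $a_i\in U_0\cap M$ and $a_1=1$. Let $X$ be the locus of $u(z)$ over $k$. Take an open $U_1\ni1$ with $a_iU_1\subseteq U_0$ for all $i$.

By persistence there is an open $O\ni z$ such that, for every generic $z'\in O$, the point $u(z')$ is generic in $X$ and
$$u(az')\in k(u(z'))\quad\text{for all }a\in U_1\cap M.$$
Consequently $M$ satisfies the following statement. For each $a\in U_1$ and each nonempty basic open $O'\subseteq O$, there are a nonempty basic open $O''\subseteq O'$ and a tuple $R$ of rational functions over $\mathbb F$ such that $R(u(t))$ is defined and equals $u(at)$ for almost all $t\in O''$.

Category quantifiers preserve Borelness, so this statement is $\mathbf\Pi^1_2$. By Shoenfield absoluteness it holds in every $M[a]$. Therefore
$$u(az')\in K_a(u(z'))\quad\text{whenever }a\in U_1\text{ and }z'\in O\text{ is generic over }M[a].\tag{3}$$

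Choose a symmetric open $U\ni1$ with $U\subseteq U_1$ and $Uz\subseteq O$. Let $a\in U$ be either in $M$ or generic over $M[z]$. Applying (3) to $(a,z)$ and $(a^{-1},az)$ gives $K_a(u(az))=K_a(u(z))$. Both points are generic in $X$ over $K_a$, by Lemma 2.1(a). So there is a unique birational self-map $T_a$ of $X$, defined over $K_a$, with
$$u(az)=T_a(u(z)).$$

**Step 3: the algebraic group.**

Fix $a\in U$ generic over $M[z]$. The smallest field of definition of the graph of $T_a$ containing $k$ has the form $k(\gamma(a))$, for a finite tuple $\gamma$ of Borel functions coded in $M$. Let $Y$ be the locus of $\gamma(a)$ over $k$.

For a generic point $\eta$ of $Y$, let $R_\eta$ be the conjugate of $T_a$ under the $k$-isomorphism $\gamma(a)\mapsto\eta$. Its smallest field of definition over $k$ is $k(\eta)$. The map $\eta\mapsto R_\eta$ is injective, because a $k$-automorphism of $\mathbb F$ that preserves $R_\eta$ fixes this field pointwise.

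By persistence, for all generic $(a',z')$ in an open box around $(a,z)$, the point $\gamma(a')$ is generic in $Y$ and $u(a'z')=R_{\gamma(a')}(u(z'))$. Choose $b\in U\cap M$ in the first factor of this box. By persistence again, $u(bz')=T_b(u(z'))$ for all generic $z'$ near $z$. Put
$$w(t)=\gamma(bt),\qquad\Phi_\eta=T_b^{-1}R_\eta.$$
For all generic $(t,z')$ near $(1,z)$, the point $w(t)$ is then generic in $Y$, and
$$u(tz')=\Phi_{w(t)}(u(z')).\tag{4}$$
As $T_b$ is defined over $k$, the map $\eta\mapsto\Phi_\eta$ is injective, and $k(\eta)$ is the smallest field of definition of $\Phi_\eta$ over $k$.

Let $(s,t)$ be generic and near $(1,1)$. Choose $z'$ near $z$ and generic over $M[s,t]$. Three applications of (4) show that $\Phi_{w(st)}$ and $\Phi_{w(s)}\Phi_{w(t)}$ agree at $u(z')$. This point is generic in $X$ over $K_{s,t}$, so
$$\Phi_{w(st)}=\Phi_{w(s)}\Phi_{w(t)}.$$

The points $w(s),w(t)$ are independent generic points of $Y$, and all such pairs are conjugate over $k$. So for all independent generic $\eta,\eta'$ there is a unique generic $\eta\ast\eta'$ with $\Phi_{\eta\ast\eta'}=\Phi_\eta\Phi_{\eta'}$.

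Each of these three maps is defined over any field of definition of the other two. This shows that $\ast$ is rational and gives the field equalities in Weil's theorem. Associativity follows from the injectivity of $\eta\mapsto\Phi_\eta$.

By Weil's theorem we may assume that $Y$ is a connected algebraic group $G$, that $w:\Gamma\to G(\mathbb F)$ is Borel, and that
$$w(st)=w(s)w(t)\quad\text{for almost all }(s,t)\text{ near }(1,1).\tag{5}$$

**Step 4: conclusion.**

Argue in $M$, and let $O_1$ be a sufficiently small open neighborhood of $1$. For $a\in O_1$, apply (5) to $(at,t^{-1}t')$ and $(t,t^{-1}t')$. This gives
$$w(at')w(t')^{-1}=w(at)w(t)^{-1}\quad\text{for almost all }(t,t')\in O_1^2.$$
Kuratowski–Ulam and Lemma 3.1 now give a local homomorphism, which by (5) equals $w$ almost everywhere near $1$. By exhaustiveness there are $\rho\in\mathcal R$ and a morphism $\phi$ such that $w(t)=\phi(\rho(t))$ for all generic $t$ near $1$.

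Choose $z'$ near $z$ and generic over $M[z]$. Apply (4) with $t=z(z')^{-1}$:
$$u(z)\in k\big(\rho(z)\rho(z')^{-1},u(z')\big)\subseteq E_zK_{z'}.$$
By Lemma 2.1(a) and (F1), $K_z\cap E_zK_{z'}=E_z$. Hence $u(z)$, and with it $h(z)$, lies in $E_z$. ∎

## 4. Extending field isomorphisms around a triangle

In this section $\Gamma$ is one of the groups
$$\Gamma_{\rm ab}=\mathbb R\times\prod_p\mathbb Z_p,\qquad\Gamma_{\rm ss}=\mathrm{SU}(2)\times\prod_p\mathrm{SL}_2(\mathbb Z_p).$$
Denote the factors by $\Gamma_\infty,\Gamma_2,\Gamma_3,\dots$. Let $v$ be the place of $\mathbb F$, so $v=\infty$ for $\mathbb C$ and $v=p$ otherwise.

We use the theorem that continuous local homomorphisms between Lie groups over $\mathbb R$, or over $\mathbb Q_p$, are analytic [B, III, §8, Theorem 1]. They are determined near $1$ by their differentials. The theorem includes Banach Lie groups such as $G(\mathbb C_p)$ over $\mathbb Q_p$.

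**Lemma 4.1 (ZFC).** *Let $G$ be an algebraic group over $\mathbb F$. Near $1$, every local homomorphism $\Gamma\to G(\mathbb F)$ factors through $\Gamma_v$. It is determined near $1$ by its differential, a Lie algebra homomorphism $\operatorname{Lie}\Gamma_v\to\operatorname{Lie}G$.*

*Proof.* If $v=\infty$, then $G(\mathbb C)$ has no small subgroups, so an open subgroup of $\prod_p\Gamma_p$ is killed.

Let $v=p$. Since $G(\mathbb F)$ is totally disconnected, a neighborhood of $1$ in $\Gamma_\infty$ is killed. All $g$ in some neighborhood of $1$ in $G(\mathbb F)$ satisfy $g^{p^n}\to1$. That neighborhood therefore contains no nontrivial pro-$\ell$ group with $\ell\ne p$.

The group $\prod_{\ell\ne p}\Gamma_\ell$ has arbitrarily small open subgroups that are topologically generated by such pro-$\ell$ groups. For $\mathrm{SL}_2(\mathbb Z_\ell)$, use the principal congruence subgroups and the two unipotent subgroups. So an open subgroup of this product is killed.

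Now apply the quoted theorem. For $\mathbb F=\overline{\mathbb Q}_p$, the differential takes values over $\overline{\mathbb Q}_p$, because the local exponential and logarithm of $G$ preserve rationality over every finite extension of $\mathbb Q_p$ over which $G$ is defined. ∎

Below, $k,K_t,E_t$ refer to $\mathbb C$, and $k',K_t',E_t'$ refer to $\mathbb F$.

**Proposition 4.2.** *In $M$ one can choose, for each $\mathbb F$, an exhaustive family of homomorphisms factoring through $\Gamma_v$, with the following properties.*

(a) *For generic $t\in\Gamma$, each isomorphism $\sigma:k\to k'$ in $M$ extends to an isomorphism $\sigma_t:E_t\to E_t'$, defined in $M[t]$ uniformly in $\sigma$.*

(b) *For generic $(x,y)$, every embedding of $E_xE_y$ that extends $\sigma_x$ and $\sigma_y$ also extends $\sigma_{xy}$.*

*Proof.* We start with a genericity criterion. Let $\rho$ be a continuous homomorphism in $M$ from $\Gamma$ to a connected algebraic group $G$. Suppose that no proper algebraic subgroup has Lie algebra containing the image of $d\rho$. We claim that $\rho(t)$ is a generic point of $G$ whenever $t$ is generic.

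By Noetherianity, there is a least set $Z$ among the Zariski closures of images of neighborhoods of $1$. It satisfies $ZZ^{-1}\subseteq Z$, so it is an algebraic subgroup. Its Lie algebra contains the image of $d\rho$, so $Z=G$. By translation, every nonempty open set has Zariski dense image. Proper closed subvarieties thus have nowhere dense preimages, which proves the claim.

*The group $\Gamma_{\rm ss}$.* Use the single homomorphism $t\mapsto t_v\in\mathrm{SL}_2(\mathbb F)$. We have $\operatorname{Lie}\Gamma_v\otimes\mathbb F=\mathfrak{sl}_2(\mathbb F)$.

Every homomorphism $\mathfrak{sl}_2\to\operatorname{Lie}G$ is the differential of a morphism $\mathrm{SL}_2\to G$. Indeed, by Chevalley's structure theorem $G$ has a connected affine normal subgroup with commutative quotient. The homomorphism lands in the Lie algebra of that subgroup, and it integrates because $\mathrm{SL}_2$ is semisimple and simply connected.

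So the family is exhaustive by Lemma 4.1. By the criterion, $t_\infty$ and $t_v$ are generic points of $\mathrm{SL}_2$ over $k$ and $k'$. Let $\sigma_t$ extend $\sigma$ by $t_\infty\mapsto t_v$. Part (b) follows by multiplying matrices.

*The group $\Gamma_{\rm ab}$.* Work in $M$, over any one of the fields. Consider pairs $i=(G_i,\xi_i)$, where $G_i$ is a connected algebraic group and $\xi_i\in\operatorname{Lie}G_i$ is tangent to no proper algebraic subgroup. Such a group is commutative: it equals the centralizer of $\xi_i$, so $\xi_i$ is tangent to its center.

Write $j\ge i$ if some morphism $G_j\to G_i$ sends $\xi_j$ to $\xi_i$. Considering equalizers and images shows that this morphism is unique and surjective. In characteristic zero, each tangent vector is tangent to a smallest algebraic subgroup, which is connected. Applying this to $(\xi_i,\xi_j)$ in $G_i\times G_j$ shows that the preorder is directed.

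We need continuous homomorphisms $\rho_i:\Gamma_v\to G_i(\mathbb F)$, with derivative $\xi_i$, that commute with all these morphisms. For $v=\infty$ take $\rho_i(t)=\exp(t\xi_i)$.

For $v=p$, let $P_i$ be the set of continuous homomorphisms $\mathbb Z_p\to G_i(\mathbb F)$ with derivative $\xi_i$. It is nonempty, since $\exp(t\xi_i)$ is defined on some $p^n\mathbb Z_p$ and $G_i(\mathbb F)$ is divisible. Two members differ by a homomorphism with open kernel. So $P_i$ is a torsor under $G_i(\mathbb F)[p^\infty]\cong(\mathbb Q_p/\mathbb Z_p)^{r_i}$, a group with the descending chain condition on subgroups.

We must show that $\varprojlim P_i\ne\emptyset$. By Zorn's lemma and the chain condition, there is a minimal inverse subsystem of nonempty cosets $C_i\subseteq P_i$. Replacing each $C_i$ by the least image of the $C_j$, $j\ge i$, gives another such subsystem. So all maps $C_j\to C_i$ are onto. Given $c\in C_i$, replace each $C_l$ by the least image of the fibers over $c$ in the $C_j$ with $j\ge i,l$. Minimality gives $C_i=\{c\}$. The subsystem is therefore a point of the inverse limit, as required.

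Regard the $\rho_i$ as homomorphisms on $\Gamma$. They form an exhaustive family. Indeed, by Lemma 4.1 a local homomorphism with derivative $\xi$ agrees near $1$ with $\rho_i$, where $\xi_i=\xi$ and $G_i$ is the smallest algebraic subgroup tangent to $\xi$.

By the criterion, $\rho_i(t)$ is generic in $G_i$. So $E_t$ is the direct limit of the function fields $k(G_i)$, and likewise for $E_t'$. Transport of structure, $i\mapsto i^\sigma=(G_i^\sigma,\xi_i^\sigma)$, identifies the directed systems over $k$ and $k'$. Thus $\sigma$ has a unique extension $\sigma_t:E_t\to E_t'$ with
$$\sigma_t(\rho_i(t))=\rho_{i^\sigma}(t)\quad\text{for all }i,$$
and this extension is an isomorphism. An embedding extending $\sigma_x$ and $\sigma_y$ sends $\rho_i(xy)=\rho_i(x)\rho_i(y)$ to $\rho_{i^\sigma}(x)\rho_{i^\sigma}(y)=\rho_{i^\sigma}(xy)$. This proves (b). ∎

## 5. The four models

Let $I$ be the set of reals $e$ that code one of the fields, denoted $\mathbb F_e$, together with an enumeration of an embedding of a countable subfield of $\mathbb C$ into $\mathbb F_e$.

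We define four posets in $N$. A condition $q$ consists of a small model $M_q$ and the following data, *which must belong to $M_q$*.

- $Q_A$: a Hamel basis of $\mathbb R^{M_q}$.
- $Q_B$: a family $\langle\sigma^q_e:e\in I\cap M_q\rangle$, where $\sigma_e^q:\mathbb C^{M_q}\to\mathbb F_e^{M_q}$ is an isomorphism extending the embedding coded by $e$.
- $Q_C$: both of the above.
- $Q_D$: a transcendence basis of $\mathbb R^{M_q}$.

A stronger condition enlarges the model, the basis and each isomorphism.

Call a countable family of conditions *coherent* if the union of its bases is independent in the relevant sense and, for each $e$, the maps $\sigma_e^q$ that occur extend to an embedding of the compositum of their domains.

**Lemma 5.1.** *If a coherent family belongs to a small model $M'$, and $c$ is a Cohen real over $M'$, then the family has a lower bound with model $M'[c]$.*

*Proof.* Work in $M'[c]$. Extend the independent set to a basis. For each $e$, take the joint embedding, or the embedding coded by $e$ if $e$ does not occur in the family. Its domain and range are either contained in $M'$ or countable. By Lemma 2.1(b), the full fields have transcendence degree $2^{\aleph_0}$ over both. By Steinitz's theorem the embedding extends to an isomorphism. ∎

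With (C2), this shows that each poset is $\sigma$-closed and that every real belongs to $M_q$ for densely many $q$. With Lemma 2.1(a) and (F2), it also gives:

**(Am)** If $q_1,q_2\le q$ and $M_{q_i}\subseteq M_q[c_i]$, where $(c_1,c_2)$ is generic over $M_q$, then $q_1$ and $q_2$ are compatible.

Force over $N$ with one of the posets. Let $S$ be the set of reals coding the union of the data in the generic filter, and let
$$W=L(\mathbb R,S).$$
The generic extension satisfies ZFC and has the same reals as $N$. By the standard facts on models of this form, $W\models\mathrm{ZF+DC}$, and each element of $W$ is definable in $W$ from $S$, a real and an ordinal.

Denote the four models by $W_A,\dots,W_D$. By density they satisfy HB, ISO, HB + ISO and TB, respectively.

A name is *defined over $M$* if it names the object defined in $W$ from $S$ by a fixed formula, with a fixed ordinal and a fixed real of $M$ as parameters.

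**Lemma 5.2.** *Let $\dot f$ be defined over $M_q$, and let $q$ force that it is a function between standard Borel spaces coded in $M_q$. For each argument $a\in M_q$ there is $f_q(a)\in M_q$ such that $q\Vdash\dot f(a)=f_q(a)$.*

*Proof.* Put $M=M_q$, and code the values as subsets of $\omega$. Let $\psi$ be "$n\in\dot f(a)$" or its negation.

Suppose some extension of $q$ forces $\psi$. By (C1), that extension lies in $M[c]$ for a Cohen real $c$ over $M$. Again by (C1), "some extension of $q$ in $M[c]$ forces $\psi$" is a statement in $M[c]$ with parameters in $M$. By homogeneity it holds for every Cohen real over $M$.

If both $\psi$ and $\neg\psi$ could be forced below $q$, we could therefore force them by conditions in mutually generic extensions of $M$. This contradicts (Am). So $q$ decides every statement "$n\in\dot f(a)$", and the set of $n$ for which it forces this statement belongs to $M$ by (C1). ∎

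A *$\Gamma$-triangle below $q$* consists of conditions $q_x,q_y,q_z\le q$ with models exactly $M_q[x],M_q[y],M_q[z]$, where $(x,y)\in\Gamma^2$ is generic over $M_q$ and $z=xy$. We write $2^\omega$ for the group $(\mathbb Z/2)^\omega$.

**Proposition 5.3.**

1. *In all four posets, every $2^\omega$-triangle has a lower bound.*
2. *In $Q_A$, every $\mathrm{SU}(2)$-triangle has a lower bound.*
3. *In $Q_D$, every $\mathbb Z_p$-triangle has a lower bound.*
4. *Below each condition of $Q_B$, some $\Gamma_{\rm ab}$-triangle has a lower bound. The same holds for $Q_C$ and $\Gamma_{\rm ss}$.*

*Proof.* Put $M=M_q$. We check coherence for each kind of data.

*Hamel bases.* The groups $2^\omega$, $\mathrm{SU}(2)$ and $\Gamma_{\rm ss}$ satisfy the hypothesis of Lemma 3.2, because $\mathbb R$ has no small subgroups and $\mathfrak{su}(2)$ is perfect. Let $B$ be the basis of $q$ and $B_t$ that of $q_t$. Suppose
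$$a+a_x+a_y+a_z=0,\qquad a\in\mathbb R^M,\quad a_t\in\operatorname{span}(B_t\setminus B).$$
Lemma 3.2 gives $a_z\in\mathbb R^M=\operatorname{span}B$, so $a_z=0$. Then the real $a_x$ lies in both $M[x]$ and $M[y]$, hence in $M$. So $a_x=0$, and then $a_y=a=0$. Thus $B_x\cup B_y\cup B_z$ is independent.

*Field data in (1) and (3).* In characteristic zero, the identity of an algebraic group is isolated among the solutions of $g^2=1$. So local homomorphisms from $2^\omega$ are trivial near $1$, for every $\mathbb F$. The same holds for $\mathbb Z_p$ and $\mathbb F=\mathbb C$, since complex algebraic groups have no small subgroups.

In these cases Theorem 3.3 says that $\mathbb F^{M[z]}$ and $\mathbb F^{M[x]}\mathbb F^{M[y]}$ are linearly disjoint over $\mathbb F^M$. Together with Lemma 2.1(a), this shows that the union of the three transcendence bases is independent. For $e\in M$, the three isomorphisms glue by two applications of (F2). An index $e\notin M$ occurs in at most one of the three models, so it imposes no constraint.

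*Isomorphisms in (4).* Let $t\in\{x,y,z\}$ and $e\in I\cap M$. Proposition 4.2 extends $\sigma_e^q$ to an isomorphism $E_t\to E_t'$. Its domain is contained in $M[t_\infty]$ and its range in $M[t_v]$, and $M[t]$ is a Cohen extension of each of these models. By Lemma 2.1(b), it extends in $M[t]$ to an isomorphism $K_t\to K_t'$. Choose these extensions simultaneously in $M[t]$, and choose the remaining data of $q_t\le q$ arbitrarily.

By (F2), the isomorphisms for $x$ and $y$ glue to an isomorphism $K_xK_y\to K_x'K_y'$. By Proposition 4.2(b), it agrees on $E_z$ with the isomorphism for $z$. Theorem 3.3, applied to both $\mathbb C$ and $\mathbb F_e$, lets us glue once more by (F2). ∎

The next lemma adapts the three-model automatic continuity argument of [LZ2] to a single group.

**Lemma 5.4.** *If every $\Gamma$-triangle has a lower bound, then in $W$ every homomorphism from $\Gamma$ to a Polish group is continuous.*

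*Proof.* Otherwise some $q$ forces that $\dot f$ is a homomorphism with $\dot f(a_n)\not\to1$, for a sequence $a_n\to1$. We may assume that $M=M_q$ contains this sequence and a code for the target group, and that $\dot f$ is defined over $M$.

Let $z\in\Gamma$ be generic over $M$. Choose $x$ generic over $M[z]$, put $y=x^{-1}z$, and fix $q_x,q_y\le q$ with models $M[x],M[y]$. These exist by Lemma 5.1. Every $q_z\le q$ with model $M[z]$ completes a triangle, so
$$f_{q_z}(z)=f_{q_x}(x)f_{q_y}(y).$$
Thus $f_{q_z}(z)$ does not depend on $q_z$.

By (C1), this value is defined in $M[z]$ by one formula, from $z$ and parameters in $M$. Hence there is a Borel function $\theta$ coded in $M$ such that the value is $\theta(z)$ for every generic $z$.

Since $M[a_nz]=M[z]$, a single $q_z$ computes the values at both $a_nz$ and $z$. Therefore $\theta(a_nz)=f_q(a_n)\theta(z)$. But $\theta$ is continuous on a set containing all generic points, so $f_q(a_n)\to1$. This is a contradiction. ∎

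**Proof of the Main Theorem.** A nonprincipal ultrafilter on $\omega$ gives a discontinuous homomorphism $2^\omega\to\mathbb Z/2$. By Proposition 5.3(1) and Lemma 5.4, none of the four models contains one.

**(A)** In $W_A$, every homomorphism from $\mathrm{SU}(2)$ to a Polish group is continuous, by Proposition 5.3(2) and Lemma 5.4. A field endomorphism $\tau$ of $\mathbb C$ induces, entrywise, a homomorphism $\mathrm{SU}(2)\to\mathrm{SL}_2(\mathbb C)$, whose image must be compact. Taking traces shows that $\tau$ is bounded on $[-2,2]$. Being additive, $\tau$ is then continuous on $\mathbb R$, so it fixes $\mathbb R$ pointwise. Thus $\tau$ is the identity or conjugation.

**(D)** In $W_D$, an additive map $\mathbb Q_p\to\mathbb C$ is continuous on $\mathbb Z_p$, by Proposition 5.3(3) and Lemma 5.4. It vanishes there because $(\mathbb C,+)$ has no nontrivial compact subgroup. By $\mathbb Q$-linearity it vanishes everywhere.

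**(B) and (C)** Suppose $q$ forces that $\dot B$ is a basis of one of the excluded kinds. We may assume that $\dot B$ is defined over $M=M_q$. Let $s(a)$ be the least finite subset of $\dot B$ on which $a$ depends, linearly or algebraically as appropriate.

Take a triangle below $q$ as in Proposition 5.3(4), and work below its lower bound. By Lemma 5.2, for each $t\in\{x,y,z\}$,
$$a\in M[t]\ \Longrightarrow\ s(a)\subseteq M[t].$$

There is an element $\zeta\in M[z]\setminus M$ of the field that depends on finitely many elements of $M[x]\cup M[y]$.

- In (B), take $z_\infty=x_\infty+y_\infty$ or $z_p=x_p+y_p$.
- In (C), take $\operatorname{tr}z_\infty$. This real number is a polynomial in the real and imaginary parts of the entries of $x_\infty$ and $y_\infty$.

Each member of $s(\zeta)$ lies in $M[z]$, and also in $M[x]$ or $M[y]$. By pairwise genericity it lies in $M$. So $\zeta$ is algebraic over elements of $M$, and hence belongs to $M$. This is a contradiction. ∎

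## 6. What a transcendence basis gives in ZF

For completeness, we prove the last implication in (1).

**Proposition 6.1 (ZF).** *TB implies HB and WA.*

*Proof.* Let $T$ be a transcendence basis of $\mathbb R$. For finite $s\subseteq T$, let $\Omega_s$ be the algebraic closure of $\mathbb Q(s)$ in $\mathbb C$. The lexicographic order on $\mathbb C$ gives uniform enumerations of these fields, so the choices below can be made canonically.

We claim that, for finite sets $s,r_1,\dots,r_n\subseteq T$,
$$\Omega_s\cap\sum_j\Omega_{r_j}=\sum_j\Omega_{r_j\cap s},\qquad\Omega_s\cap(\Omega_{r_1}\cdots\Omega_{r_n})=\Omega_{r_1\cap s}\cdots\Omega_{r_n\cap s}.\tag{6}$$
Express an element of a left side using finitely many elements $a$ of the $\Omega_{r_j}$, with a nonzero denominator $d$ in the second case. Let $\bar t$ list $\bigcup_jr_j\setminus s$. Each $a\in\Omega_{r_j}$ satisfies a monic polynomial over $\Omega_{r_j\cap s}(\bar t)$, and $1/d$ satisfies one over $\Omega_s(\bar t)$.

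Specialize $\bar t$ to rationals at which all coefficients of these polynomials are defined. By integrality, the specialization extends to an $\Omega_s$-algebra homomorphism into $\Omega_s$ that is defined on all the $a$ and on $1/d$. It sends each $a\in\Omega_{r_j}$ into $\Omega_{r_j\cap s}$. This proves (6).

For HB, choose $B_s\subseteq\Omega_s\cap\mathbb R$ representing a basis modulo $\sum_{r\subsetneq s}(\Omega_r\cap\mathbb R)$. The union of the $B_s$ spans $\mathbb R$. Given a nontrivial linear relation, take $s$ maximal among the indices involved. Applying (6) and taking real parts contradicts the choice of $B_s$.

For WA, start with an automorphism $\sigma_\emptyset$ of $\overline{\mathbb Q}$ that moves $\sqrt2$. By recursion on $|s|$, we construct automorphisms $\sigma_s$ of $\Omega_s$ that fix $s$ pointwise and extend $\sigma_r$ for all $r\subsetneq s$. The case $|s|=1$ is immediate.

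For $|s|\ge2$, it suffices to glue the earlier $\sigma_r$ on their compositum and then extend to its algebraic closure $\Omega_s$. We show, by induction on its size, that the automorphisms indexed by any finite downward closed family glue.

Remove a maximal nonempty index $r$. Let $C$ be the compositum of the remaining fields, and let $C_0$ be that of the $\Omega_{r'}$ with $r'\subsetneq r$. Then $\Omega_r$ and $C$ are linearly disjoint over $C_0$:

- If $|r|=1$, they are algebraically independent over the algebraically closed field $C_0=\overline{\mathbb Q}$.
- If $|r|\ge2$, then $\Omega_r/C_0$ is Galois, and $\Omega_r\cap C=C_0$ by (6).

So (F2) applies. The union of the $\sigma_s$ is an automorphism of $\mathbb C$ that moves $\sqrt2$, and it is therefore discontinuous. ∎
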